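\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Uniform estimates for gaussian conical square functions]{Gaussian conical square functions and non-tangential maximal functions: estimates uniform in the dimension and in the height of the cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 42B30}
\keywords{Gaussian measure, Ornstein-Uhlenbeck operator, square function, maximal function, dimension-free estimates}

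\begin{abstract}
We prove that the conical square function of the Ornstein-Uhlenbeck semigroup is controlled in $L^p(\R^n;\g)$, for every $0<p<\infty$, by the averaged non-tangential maximal function over the same cones. The cones may be truncated with any admissibility parameter $a$, or not truncated at all. The constant can be taken independent of both $a$ and $n$ if and only if $p\ge1$. In particular, the $L^1$-estimate of Maas, van Neerven, and Portal holds with an absolute constant, without change of parameter, and at non-admissible scales.
\end{abstract}

\maketitle

\section{Introduction}

The real variable theory of Hardy spaces starts from the comparison, due to Fefferman and Stein \cite{FS}, between area integrals and non-tangential maximal functions. We are concerned with this comparison for the gaussian measure and the Ornstein-Uhlenbeck operator,
$$d\g(x)=(2\pi)^{-n/2}e^{-|x|^2/2}\,dx,\qquad L=-\Delta+x\cdot\nabla .$$
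The measure $\g$ is not doubling. Since the work of Mauceri and Meda \cite{MM}, the usual remedy has been to use only \emph{admissible} balls $B(x,t)$, those with $t\le am(x)$, where $m(x):=\min\{1,1/|x|\}$. On these balls $\g$ is doubling, with a constant that grows exponentially in $n$ and at least exponentially in $a$.

For $0<a\le\infty$ and $u\in C_{\rm c}(\R^n)$ put
\begin{align*}
\Gamma^a_x&:=\{(y,t)\in\R^n\times(0,\infty)\colon |y-x|<t<am(x)\},\\
S_au(x)&:=\Big(\int_{\Gamma_x^a}\frac1{\g(B(y,t))}|t\nabla e^{-t^2L}u(y)|^2\,d\g(y)\,\frac{dt}t\Big)^{\frac12},\\
T_a^*u(x)&:=\sup_{(y,t)\in\Gamma_x^a}\Big(\frac1{\g(B(y,t))}\int_{B(y,t)}|e^{-t^2L}u|^2\,d\g\Big)^{\frac12}.
\end{align*}
Maas, van Neerven, and Portal \cite{MNP} proved that for each finite $a$ there is an $a'$ such that $\|S_au\|_{L^1(\g)}\le C_{a,n}\|T^*_{a'}u\|_{L^1(\g)}$. Portal \cite{Por} added a converse estimate, with $\|u\|_{L^1(\g)}$ as an extra term, and used the two to define a gaussian Hardy space. Changes of aperture and of admissibility parameter are studied in \cite{MNP2,AK}, pointwise bounds for the maximal function in \cite{Teu}, and applications to spectral multipliers in \cite{Kem}. For $p>1$, a gaussian area function was treated earlier in \cite{FSU}. These works use admissible cones in a fixed dimension, and the last remark of \cite{MNP} asks for an understanding of the scales $t>am(x)$.

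We show that neither restriction is needed.

\begin{theorem}\label{thm:main}
Let $0<p<\infty$, $0<a\le\infty$, and $n\ge1$. Then
\begin{equation}\label{eq:main}
\|S_au\|_{L^p(\R^n;\g)}\le C\,\|T^*_au\|_{L^p(\R^n;\g)},\qquad u\in C_{\rm c}(\R^n).
\end{equation}
\begin{enumerate}
\item[\rm(i)] If $p\ge1$, then $C$ can be chosen to depend only on $p$.
\item[\rm(ii)] If $p<1$, then $C$ can be chosen to depend only on $p$ and on an upper bound for $\min\{a,n\}$.
\item[\rm(iii)] If $p<1$, then $C$ cannot depend only on $p$: for $a=n^{1/4}$ and $n$ large, necessarily $C\ge e^{\sqrt n/9}$.
\end{enumerate}
\end{theorem}

The heart of the matter is the case $p=1$, where the constant is absolute. We cut the set $\{(x,t)\colon t<am(x)\}$ into four regions. In the first, which contains balls with $t|x|$ as large as $\sqrt n$, we prove a dimension-free distributional inequality. The scheme is that of \cite{FS}, with a smooth cut-off in place of a sawtooth domain as in Merryfield \cite{Mer} (see \cite{LLWW} for a recent version on doubling spaces). An explicit map of the unit ball into itself replaces the doubling property. In the second region, far from the origin, the failure of doubling helps: moving the vertex of a cone towards the origin gains more than the square function can lose. In the third region we restart the semigroup from the first. In the fourth, where $t$ is large, we combine a kernel estimate with a weighted energy estimate in the manner of Agmon \cite{Ag}.

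The case $p>1$ is much simpler. It follows from arguments of Stein \cite{St} and Meyer \cite{Mey} together with Wang's Harnack inequality \cite{Wang}; see \cite{AHM,Com} for related results on conical square functions.

\section{Averages over balls}\label{sec:av}

In this section we fix the notation and collect three elementary lemmas. Unless stated otherwise, $C$ and the constants implied by $\lesssim$ and $O(\cdot)$ are absolute. We write $\|\cdot\|_p$ for the (quasi-)norm of $L^p(\g)$, $B_r:=B(0,r)$, and $\g(x)$ for the density of $\g$. It suffices to prove \eqref{eq:main} for real-valued $u$ and, by monotone convergence, for $a<\infty$. We fix such $u$ and $a$ and put
$$P_s:=e^{-sL},\qquad v_s:=P_su,\qquad N:=T_a^*u .$$
We have $\nabla P_s=e^{-s}P_s\nabla$. With respect to $\g$, the operator $P_\delta$ has the symmetric Mehler kernel
\begin{equation}\label{eq:mehler}
M_\delta(x,y)=\sigma^{-n}\exp\Big(\frac{|x|^2}2-\frac{|x-e^{-\delta}y|^2}{2\sigma^2}\Big),\qquad \sigma^2:=1-e^{-2\delta}.
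\end{equation}
Thus $M_\delta(x,y)\,d\g(x)$ is the law of $e^{-\delta}y+\sigma\xi$, where $\xi$ is a standard gaussian vector.

Let $V_t(x):=\g(B(x,t))$, so that $|\nabla\log V_t(x)|\le|x|+t$, and define
$$U_tf(x):=\fint_{B_1}f(x+th)\,dh,\quad A_tf(x):=\int_{B(x,t)}\frac{f\,d\g}{V_t(x)},\quad A_t^*f(x):=\int_{B(x,t)}\frac f{V_t}\,d\g .$$
The operator $A^*_t$ is the adjoint of $A_t$, so $\int A_t^*f\,d\g=\int f\,d\g$. The function $N$ is lower semicontinuous. By continuity, $|u|\le N$ and
\begin{equation}\label{eq:cone}
A_tv_{t^2}^2(y)\le N(x)^2\qquad\text{whenever }|x-y|\le t\le am(x).
\end{equation}

The function $\Lambda(\lambda):=\fint_{B_1}e^{\lambda h_1}\,dh$ is even and increases on $[0,\infty)$. Comparing moments of $h_1$ with gaussian moments, and using Jensen's inequality and Fubini's theorem, we get
\begin{equation}\label{eq:Lambda}
\begin{gathered}
1\le\Lambda(\lambda)\le e^{\lambda^2/2n},\qquad|(\log\Lambda)'|\le1,\qquad \Lambda(\lambda)^2\le\Lambda(2\lambda),\\
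\E\,\Lambda(|b+\lambda\xi|)\le e^{\lambda^2/2}\Lambda(|b|)\qquad(b\in\R^n).
\end{gathered}
\end{equation}
Put $\omega_t:=\g/U_t\g$. Since $1/\omega_t(z)=\fint_{B_1}e^{-tz\cdot h-t^2|h|^2/2}\,dh$, we have
\begin{equation}\label{eq:omega}
1\le\omega_t(z)\Lambda(t|z|)\le e^{t^2/2},\quad A_t^*f=U_t(\omega_tf),\quad \int f\,U_tg\,d\g=\int \frac{g\,A_tf}{\omega_t}\,d\g .
\end{equation}

\begin{lemma}\label{lem:L1}
For $0<t\le1$ and Borel sets $Y$ we have $\int_Y|f|\,d\g\lesssim\int_{Y+B_t}(A_tf^2)^{1/2}\,d\g$.
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality,
$$(U_t|f|(y))^2\le A_tf^2(y)\,U_t\g(y)\,U_t(\g^{-1})(y)\lesssim\Lambda(t|y|)^2A_tf^2(y).$$
By Fubini's theorem, \eqref{eq:Lambda}, and \eqref{eq:omega},
\[\int_{Y+B_t}\frac{U_t|f|(y)}{\Lambda(t|y|)}\,d\g(y)\ge e^{-1}\int_Y|f(z)|\frac{U_t\g(z)}{\Lambda(t|z|)}\,dz\gtrsim\int_Y|f|\,d\g .\qedhere\]
\end{proof}

\begin{lemma}[Radial shift]\label{lem:shift}
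If $0<\kappa\le R^2/2$ and $f\ge0$, then
$$\int_{|x|\ge R}f\Big(x-\frac{\kappa x}{|x|^2}\Big)\,d\g(x)\le\exp\Big(-\kappa+\frac{\kappa(\kappa+2n)}{R^2}\Big)\int f\,d\g .$$
\end{lemma}

\begin{proof}
Use polar coordinates. For $r\ge R$ and $r'=r-\kappa/r$ we have $dr'/dr\ge1$, $(r/r')^{n-1}\le e^{2n\kappa/r^2}$, and $r^2-r'^2=2\kappa-\kappa^2/r^2$.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $0<t_1<t_2$. Let $\Psi\ge0$ be bounded and compactly supported on $\R^n\times[t_1,t_2]$, uniformly Lipschitz in $z$, and such that $\Psi(z,t')-\Psi(z,t)\le K(t'-t)$ for some $K$ and all $t'>t$. With $\partial_t\Psi$ denoting the upper right derivative,
$$2\iint|\nabla v_{t^2}|^2\Psi\,d\g\,t\,dt\le\int v_{t_1^2}^2\Psi(\cdot,t_1)\,d\g+\iint v_{t^2}^2\Big(\partial_t\Psi+2t\frac{|\nabla\Psi|^2}\Psi\Big)d\g\,dt .$$
\end{lemma}

\begin{proof}
For each $z$, the singular part of the distributional $t$-derivative of $\Psi$ is non-positive. It remains to integrate in $t$ the inequality
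\begin{align*}
\int\Psi\,\partial_t(v_{t^2}^2)\,d\g&=-4t\int\big(\Psi|\nabla v_{t^2}|^2+v_{t^2}\nabla v_{t^2}\cdot\nabla\Psi\big)\,d\g\\
&\le2t\int\Big(v_{t^2}^2\frac{|\nabla\Psi|^2}\Psi-\Psi|\nabla v_{t^2}|^2\Big)d\g .\qedhere
\end{align*}
\end{proof}

For $D\subseteq\R^n\times(0,\infty)$ and a family of functions or vector fields $W=(W_s)$ put
$$\cS_DW(x):=\Big(\int_0^\infty1_D(x,t)\,A_t^*|W_{t^2}|^2(x)\,t\,dt\Big)^{\frac12},\qquad S_D:=\cS_D(\nabla v).$$
Then $S_au=S_\Omega$, where $\Omega:=\{(x,t)\colon t<am(x)\}$. Let
$$c:=\tfrac1{200},\qquad\beta:=\min\{a,\sqrt n\},\qquad t_0:=\min\big\{a,\,c(\beta/\sqrt n)^{1/2}\big\},\qquad T:=C_1n^{1/5},$$
where $C_1$ is a large absolute constant, chosen in Section \ref{sec:large}. We split $\Omega$ into
\begin{align*}
D_1&:=\{(x,t)\colon t<t_0,\ t|x|<\beta\},\\
D_2&:=\{(x,t)\in\Omega\colon t|x|\ge\tfrac12\sqrt n,\ |x|\ge100(\sqrt n+t)\},
\end{align*}
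and the remainder $D'$. We put $D_3:=D'\cap\{t\le T\}$ and $D_4:=D'\cap\{t>T\}$.

A point of $\Omega\setminus D_1$ with $t<t_0$ has $\beta=\sqrt n$ and $|x|\ge200\sqrt n$, so it lies in $D_2$. Hence $t_0\le t<a$ on $D'$. If $D'\ne\emptyset$, it follows that $t_0^2=c^2\beta/\sqrt n\ge c^4/n$. Distinguishing the cases $a\le\sqrt n$ and $a>\sqrt n$, we find that on $D'$
\begin{equation}\label{eq:Dprime}
|x|\le200(\sqrt n+t),\qquad\text{and}\qquad|x|\le c^{-2}t_0\sqrt n\quad\text{if }a\le\sqrt n .
\end{equation}

\section{A distributional inequality}

In this section we treat the region $D_1$. The cut-off below has two factors. One is adapted to a level set of $N$, and the other to the top of the cones.

\begin{proposition}\label{prop:1}
For $\lambda>0$ we have
$$\int_{\{N\le\lambda\}}S_{D_1}^2\,d\g\lesssim\int\min\{N,\lambda\}^2\,d\g .$$
Consequently $\|S_{D_1}\|_p^p\lesssim\|N\|_p^p$ for $0<p\le1$.
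\end{proposition}

\begin{proof}
Put $F:=\{N\le\lambda\}$ and $H:=\min\{N,\lambda\}^2$. For $0<t\le t_0$ let $r=r(t):=\beta/t$ and $F_t:=F\cap B_r$. Note that $r\ge c^{-2}t\sqrt n$. Fix a smooth non-increasing function $\phi$ which equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty]$, and define
$$\Theta(y,t):=\min\{1,(r/|y|)^n\},\qquad g(y,t):=\phi\big(d(y,F_t)/t\big)^2\,\Theta(y,t),\qquad\Psi:=U_tg .$$

\emph{Step 1} -- We show that $A_t1_{F_t}\lesssim\Psi$. We may assume that $B(z,t)$ meets $F_t$, so that $t|z|\le2\sqrt n$, and that $z$ is parallel to $e_1$. By \eqref{eq:omega},
$$A_t1_{F_t}(z)\lesssim\fint_{B_1}1_{F_t}(z+th)\,e^{2\sqrt n|h_1|}\,dh .$$
Writing $h=(h_1,h')$, consider the map
$$\Phi(h):=\big(h_1/\sqrt2,\ (1+h_1^2/2)^{1/2}h'\big).$$
It is injective, it maps $B_1$ into itself, and $|\Phi(h)-h|\le|h_1|/2$. Its Jacobian is
$$2^{-1/2}(1+h_1^2/2)^{(n-1)/2}\ge\tfrac12e^{nh_1^2/8}\gtrsim e^{3\sqrt n|h_1|}.$$
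If $z+th\in F_t$, then $g(z+t\Phi(h),t)\ge(1+t|h_1|/r)^{-n}\ge e^{-\sqrt n|h_1|}$. The change of variables $\Phi$ now proves the claim.

\emph{Step 2} -- The sets $F_t$ decrease with $t$. Hence Lemma \ref{lem:cacc} applies to $\Psi$ on every interval $[t_1,t_0]$, and $\partial_tg$ is at most the derivative obtained by freezing the set $F_t$. We have $\partial_t\Psi\le U_t(\partial_tg+|\nabla g|)$ and, by the Cauchy-Schwarz inequality, $|\nabla\Psi|^2/\Psi\le U_t(|\nabla g|^2/g)$. With $\Sigma:=\{(y,t)\colon\frac12t\le d(y,F_t)\le\frac34t,\ t\le t_0\}$,
$$\partial_tg+|\nabla g|+2t\frac{|\nabla g|^2}g\le\frac Ct\,\Theta1_\Sigma+g1_{\{|y|>r\}}\Big(-\frac nt+\frac nr+\frac{4tn^2}{r^2}\Big).$$
The last bracket is negative because $r\ge c^{-2}t\sqrt n$.

If $d(y,F_t)<t$, then $t|y|\le2\sqrt n$, so $1/\omega_t(y)\lesssim1$; also $A_tv_{t^2}^2(y)\le\lambda^2$ by \eqref{eq:cone}. Using Step 1, Lemma \ref{lem:cacc}, and the last identity in \eqref{eq:omega}, and letting $t_1\downarrow0$, we obtain
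\begin{align*}
\int_FS_{D_1}^2\,d\g&=\int_0^{t_0}\!\!\int|\nabla v_{t^2}|^2A_t1_{F_t}\,d\g\,t\,dt\\
&\lesssim\int\min\{u^2,\lambda^2\}\,d\g+\iint_\Sigma\Theta\,A_tv_{t^2}^2\,d\g\,\frac{dt}t .
\end{align*}

\emph{Step 3} -- We bound the last integral by $C\int H\,d\g$, distinguishing three parts of $\Sigma$.

If $|y|\le r-t$, then $d(y,F)=d(y,F_t)$. So $y\notin F$ and $\frac43d(y,F)\le t\le2d(y,F)$. This part contributes at most $\lambda^2\g(\complement F)$.

If $r-t<|y|<r$, then $\beta/2<t|y|<\beta$, and $A_tv_{t^2}^2(y)\le H(y)$. This part contributes at most $\int H\,d\g$.

If $r\le|y|<r+t$, then $A_tv_{t^2}^2(y)\le H(ry/|y|)$ by \eqref{eq:cone}. Moreover,
$$\int_r^{r+t}(r/\ell)^n\ell^{n-1}e^{-\ell^2/2}\,d\ell\le t\,r^{n-1}e^{-r^2/2}.$$
Since $|dt/t|=|dr/r|$ and $t\le r$, polar coordinates show that this part also contributes at most $\int H\,d\g$.

This proves the first assertion. By Chebyshev's inequality, $\g(S_{D_1}>\lambda)\lesssim\lambda^{-2}\int H\,d\g$. The second assertion follows by integrating against $p\lambda^{p-1}\,d\lambda$.
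\end{proof}

\section{Estimates far from the origin}

In this section we use Lemma \ref{lem:shift} twice, first for the region $D_2$ and then to bound the mass of $v_s$ far from the origin. We begin with a local estimate.

\begin{lemma}\label{lem:local}
Let $0<t_1<t_2\le1.1\,t_1$, $|x-x'|\le0.8\,t_1$, and $t_2\le am(x')$. Then
$$\int_{t_1}^{t_2}A_t^*|\nabla v_{t^2}|^2(x)\,t\,dt\lesssim n^3e^{1.1\,t_2(|x|+2t_2)}N(x')^2 .$$
\end{lemma}

\begin{proof}
Let $\e:=1/(100n)$. We apply Lemma \ref{lem:cacc} on $[0.9\,t_1,t_2]$ to
$$\Psi(z,t)=\zeta(t)\,\chi(|z-x|/t)^2/V_t(x).$$
Here $\zeta$ increases linearly from $0$ at $0.9\,t_1$ to $1$ at $t_1$ and then stays constant, while $\chi$ equals $1$ on $[0,1]$ and decreases linearly to $0$ at $1+\e$. Since $1/V_t(x)$ decreases with $t$, we get
$$\int_{t_1}^{t_2}\frac1{V_t(x)}\int_{B(x,t)}|\nabla v_{t^2}|^2\,d\g\,t\,dt\lesssim n^2\sup_{0.9t_1\le t\le t_2}\frac1{V_t(x)}\int_{B(x,(1+\e)t)}v_{t^2}^2\,d\g .$$
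Every vector $h$ has a coordinate of modulus at least $|h|/\sqrt n$. It follows that $B(x,(1+\e)t)$ is covered by the $2n+1$ balls $B(y,t)$ with $y=x$ or $y=x\pm te_i/(10\sqrt n)$. These centres satisfy $|y-x'|\le t$, so \eqref{eq:cone} applies to them. Finally, $V_t(y)\le e^{0.1t(|x|+2t)}V_t(x)$, and $V_t(x)\le e^{t(|x|+2t)}V_t(z)$ for $z\in B(x,t)$.
\end{proof}

\begin{proposition}\label{prop:2}
For $0<p\le1$ we have $\|S_{D_2}\|_p^p\lesssim\|N\|_p^p$.
\end{proposition}

\begin{proof}
For $\tau=\frac12\sqrt n\,(1.1)^j$, $j\ge0$, consider $D:=D_2\cap\{\tau\le t|x|\le1.1\,\tau\}$. On this set $|x|^2\ge\max\{10^4n,100\tau\}$. Put $x':=x-0.8\,\tau x/|x|^2$, so that $m(x')\ge m(x)$. Lemma \ref{lem:local} gives $S_D(x)\lesssim n^{3/2}e^{0.62\tau}N(x')$. By Lemma \ref{lem:shift},
$$\|S_D\|_p^p\lesssim n^{3/2}e^{0.62\tau-0.79\tau}\|N\|_p^p .$$
The sum of these bounds over $j$ is at most $C\|N\|_p^p$.
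\end{proof}

\begin{lemma}\label{lem:far}
For $0<\tau\le a$ and $0<t\le1$,
$$\int_{|y|\ge\tau/t}|v_{t^2}|\,d\g\lesssim\exp\Big(-\tau+\frac{8nt^2}\tau\Big)\|N\|_1 .$$
\end{lemma}

\begin{proof}
Put $R:=\tau/t$. Since $\|v_s\|_1\le\|N\|_1$, we may assume that $\tau\ge8$ and $R^2\ge8n$. Let $\theta(y,s):=\vartheta(\sqrt s|y|)$, where $0\le\vartheta\le1$ vanishes on $[0,\tau-2]$, equals $1$ on $[\tau-1,\infty)$, and has derivatives of size $O(1)$. For $s\le t^2$, the derivatives of $\theta$ are supported where $|y|\ge\sqrt n$, and so $|\partial_s\theta|+|L\theta|\lesssim\tau/s$. As $|v_s|$ is a subsolution, $\frac d{ds}\int|v_s|\theta\,d\g\le\int|v_s|(\partial_s\theta-L\theta)\,d\g$. Integrating and using Lemma \ref{lem:L1},
$$\int_{|y|\ge R}|v_{t^2}|\,d\g\lesssim\tau\int_0^t\int_{\tau-3\le\ell|y|\le\tau}\big(A_\ell v_{\ell^2}^2(y)\big)^{1/2}\,d\g(y)\,\frac{d\ell}\ell .$$
Let $\kappa:=\tau-3$. In the last integral $|y|\ge R/2$, and by \eqref{eq:cone} the integrand is at most $N(y-\kappa y/|y|^2)$. For fixed $y$, the range of $\ell$ has logarithmic length $O(1/\tau)$. Now apply Lemma \ref{lem:shift} with radius $R/2$.
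\end{proof}

\section{Intermediate scales}

In this section we express $\nabla v_s$, for $s\ge t_0^2$, in terms of earlier values, most of which are controlled by Proposition \ref{prop:1}.

\begin{proposition}\label{prop:3}
We have $\|S_{D_3}\|_1\lesssim\|N\|_1$.
\end{proposition}

\begin{proof}
We may assume that $D_3\neq\emptyset$, so that $s_0:=t_0^2=c^2\beta/\sqrt n\ge c^4/n$. Let $0<\e\le\frac14$ be an absolute constant, to be chosen in Step 3. Put
$$I:=[\e s_0,2\e s_0],\qquad R:=\frac\beta{4\sqrt\e\,t_0}=\frac{t_0\sqrt n}{4c^2\sqrt\e}\ge\frac12 .$$
Let $0\le\chi\le1$ be smooth, equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|\nabla\chi|\lesssim1$. For $s=t^2\ge s_0$ and $s_1=t_1^2\in I$ we write $\delta:=s-s_1\ge s/2$, and we take $\sigma$ as in \eqref{eq:mehler}. Then
\begin{equation}\label{eq:sigma}
\sigma^2\ge\tfrac12\min\{\delta,1\},\qquad e^{-\delta}t\le\sigma,\qquad t_1\le2\sigma .
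\end{equation}
We decompose $\nabla v_s=W_s'+\fint_IW_s''\,ds_1$, where
$$W'_s:=\fint_Ie^{-\delta}P_\delta(\chi\nabla v_{s_1})\,ds_1,\qquad W_s'':=e^{-\delta}P_\delta((1-\chi)\nabla v_{s_1}).$$
On $D_3$ we have $|x|\le a/\sqrt\delta$. With $C_0:=4c^{-2}$, we claim that for all $y$
\begin{equation}\label{eq:pi}
\pi(\delta,y):=\P\big(|e^{-\delta}y+\sigma\xi|\le a/\sqrt\delta\big)\le\Big(\frac{C_0s_0}{\min\{\delta,1\}}\Big)^n .
\end{equation}
For $a\ge\sqrt n$ this is trivial. Otherwise it follows from \eqref{eq:sigma} and the bound $(2\pi)^{-n/2}|B_\ell|\le(\ell\sqrt{e/n})^n$.

\emph{Step 1} -- We estimate $W'$. Let $k_\delta(z,y):=M_\delta(z,y)\g(y)$, which is a constant multiple of $\exp(-|y-e^{-\delta}z|^2/2\sigma^2)$. Since $U_{t_1}$ preserves Lebesgue integrals,
$$|P_\delta(\chi\nabla v_{s_1})(z)|\le\int_{|y|\le2R+t_1}\big(U_{t_1}[k_\delta(z,\cdot)^2](y)\big)^{\frac12}\big(U_{t_1}|\nabla v_{s_1}|^2(y)\big)^{\frac12}\,dy .$$
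If $|y|\le2R+t_1$, then $(y,t_1)\in D_1$, and $\omega_{t_1}\gtrsim1$ on $B(y,t_1)$. Therefore
$$\int_I1_{\{|y|\le2R+t_1\}}U_{t_1}|\nabla v_{s_1}|^2(y)\,ds_1\lesssim S_{D_1}(y)^2 .$$
With $w:=(y-e^{-\delta}x)/\sigma^2$ we have
$$k_\delta(x+th,y+t_1h')\le k_\delta(x,y)\exp\big(w\cdot(e^{-\delta}th-t_1h')\big).$$
By \eqref{eq:sigma}, the mean square of the left-hand side over $h,h'\in B_1$ is at most $k_\delta(x,y)^2\Lambda(4\sigma|w|)^2$. Also $\omega_t\le e^{t^2/2}\lesssim e^{\delta/2}$. In the definition of $W'_s$ we take $\delta$ as the variable of integration, and apply Minkowski's inequality in $\delta$ and $y$. This gives
$$\cS_{D_3}W'(x)\lesssim\frac1{s_0}\int_{s_0/2}^\infty e^{-\frac34\delta}1_{\{|x|\le a/\sqrt\delta\}}\int_{B_{2R+1}}M_\delta(x,y)\Lambda(4\sigma|w|)S_{D_1}(y)\,d\g(y)\,d\delta .$$
If $x=e^{-\delta}y+\sigma\xi$, then $\sigma w=\sigma y-e^{-\delta}\xi$. As $|y|\lesssim\sqrt n$, \eqref{eq:Lambda} yields $\E\Lambda(4\sigma|w|)^2\lesssim1$. Integrating in $x$ and using the Cauchy-Schwarz inequality,
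$$\|\cS_{D_3}W'\|_1\lesssim\|S_{D_1}\|_1\,\frac1{s_0}\int_{s_0/2}^\infty e^{-\frac34\delta}\sup_y\pi(\delta,y)^{\frac12}\,d\delta\lesssim\|S_{D_1}\|_1\lesssim\|N\|_1 .$$
Here we used $\pi^{1/2}\lesssim(s_0/\min\{\delta,1\})^2$ if $n\ge4$, and $s_0\gtrsim1$ if $n\le3$.

\emph{Step 2} -- For $W''$ a crude bound suffices. Fix $s_1\in I$. Since
$$W_s''=\nabla P_\delta((1-\chi)v_{s_1})+e^{-\delta}P_\delta(v_{s_1}\nabla\chi),$$
we have $|W_s''|\lesssim\int_{|y|\ge R}G_s^y\,|v_{s_1}(y)|\,d\g(y)$, where $G^y_s:=M_\delta(\cdot,y)+|\nabla M_\delta(\cdot,y)|$. Fix $y$, abbreviate $M:=M_\delta(\cdot,y)$, and write $x=e^{-\delta}y+\sigma\xi$. The function $\log M$ is concave, with Hessian $(1-\sigma^{-2})$ times the identity, and
$$\nabla\log M(x)=x-\frac\xi\sigma,\qquad\partial_\delta\log M(x)=\frac{|\xi|^2-ne^{-2\delta}}{\sigma^2}-\frac{\xi\cdot x}\sigma .$$
On $D_3$ we have $\sigma^{-2}\lesssim n$ and $t/\sigma\lesssim T$, and $x$ lies in a fixed ball $X=B_{C\sqrt n}$. Using \eqref{eq:omega} and $\Lambda(\lambda+\lambda')\le\Lambda(2\lambda)\Lambda(2\lambda')$, we get
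$$A_t^*|G^y_s|^2(x)\lesssim n^4e^{CT^2}M(x)^2\,Q(\xi),\qquad Q(\xi):=(1+|\xi|)^2\Lambda(CT|\xi|).$$
By \eqref{eq:Lambda}, $\E Q(\xi)^2\lesssim n^2e^{CT^2}$. The function $M^*:=\sup_{s_0/2\le\delta\le T^2}M$ satisfies
$$\int_XM^*\,d\g\le1+\int_{s_0/2}^{T^2}\int_X|\partial_\delta M|\,d\g\,d\delta\lesssim n^3 .$$
We bound $M^2$ by $M^*M$ and use the Cauchy-Schwarz inequality twice:
\begin{align*}
\|\cS_{D_3}G^y\|_1^2&\lesssim n^7e^{CT^2}\int_{s_0/2}^{T^2}\E\big[Q(\xi)1_{\{|x|\le a/\sqrt\delta\}}\big]\,d\delta\\
&\lesssim n^9e^{CT^2}\sup_{\delta\ge s_0/2}\pi(\delta,y)^{\frac12}.
\end{align*}
With $\Pi:=\sup\{\pi(\delta,y)\colon\delta\ge s_0/2,\ |y|\ge R\}$, it follows that
\begin{equation}\label{eq:crude}
\|\cS_{D_3}W''\|_1\lesssim n^5e^{CT^2}\,\Pi^{\frac14}\int_{|y|\ge R}|v_{s_1}|\,d\g .
\end{equation}

\emph{Step 3} -- One of the last two factors in \eqref{eq:crude} is small. If $a\ge\sqrt n/12$, we apply Lemma \ref{lem:far} with $\tau=\beta/4\ge\sqrt n/48$. Since $\tau/t_1\le R$ and $8nt_1^2/\tau\le16c^2\sqrt n$, the integral is $\lesssim e^{-\sqrt n/60}\|N\|_1$.

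If $a<\sqrt n/12$, then $eC_0s_0\le1$, and we claim that $\Pi\le e^{-n}$. For $\delta\ge eC_0s_0$ this is \eqref{eq:pi}. For $s_0/2\le\delta\le eC_0s_0$ we have $\sigma\lesssim t_0$ and $a/\sqrt\delta\lesssim t_0\sqrt n$, with constants independent of $\e$, while $|e^{-\delta}y|\ge R/e$. If $\e$ is small enough, the event in \eqref{eq:pi} therefore forces $|\xi|\ge4\sqrt n$, which has probability at most $e^{-n}$.

As $T^2=C_1^2n^{2/5}$, in both cases \eqref{eq:crude} is $\lesssim\|N\|_1$.
\end{proof}

\section{Large scales}\label{sec:large}

In this section $t\ge C_1$, $n\le t^5$, and $J:=[t^2-1,t^2]$. The constant $C_1$ is taken as large as the arguments require. Writing
$$M_\delta(z,y)=\sigma^{-n}\exp\Big(\frac{2e^{-\delta}z\cdot y-e^{-2\delta}(|z|^2+|y|^2)}{2\sigma^2}\Big)$$
and differentiating, we see that if $f$ is supported in $B_{t^7}$ and $\delta\ge t-1$, then
\begin{equation}\label{eq:decay}
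|\nabla P_\delta f|\le e^{-t/2}\|f\|_1\quad\text{on }B_{t^7}.
\end{equation}
Put $q(z):=\frac12(|z|-n/|z|)_+$.

\begin{lemma}[Agmon estimate]\label{lem:agmon}
Let $t\ge\sqrt n$, $R\ge2$, $B:=B(y,R)\subseteq B_{500t}$, and $B':=B(y,R-1)$. Let $\psi\ge0$ be a bounded Lipschitz function with $|\nabla\psi|\le q$, which vanishes on a ball $G\subseteq B'$ and is at least $\psi_0$ on $B\setminus B'$. Then on $B'$ we can write $\nabla v_s=W_s'+W''_s$, $s\in J$, with $|W'_s|\le e^{-t/2}\|1_Bv_{t^2-t}\|_1$ and
$$\int_J\int_G|W''_s|^2\,d\g\,ds\le e^{-2\psi_0+O(t)}\sup_{t^2-t\le s\le t^2}\int_Bv_s^2\,d\g .$$
\end{lemma}

\begin{proof}
The field $Z(z):=\frac12(1-n/|z|^2)_+z$ satisfies $|Z|=q$ and $\operatorname{div}Z-z\cdot Z\le1-2q^2$. Expanding $\|\nabla g-gZ\|_2^2\ge0$ gives the Hardy inequality
$$\|qg\|_2^2\le\|\nabla g\|_2^2+\|g\|_2^2 .$$
Let $0\le\chi\le1$ be a smooth radial cut-off about $y$, equal to $1$ on $B'$ and supported in $B$. With $s':=t^2-t$, put $w_s:=\chi v_s-P_{s-s'}(\chi v_{s'})$, $W_s'':=\nabla w_s$, and $W_s':=\nabla P_{s-s'}(\chi v_{s'})$. The bound for $W'$ is \eqref{eq:decay}.

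We have $w_{s'}=0$ and $(\partial_s+L)w=vL\chi-2\nabla\chi\cdot\nabla v$. Let $\varphi:=e^{-(1-1/t)\psi}$ and $g:=\varphi w$. Testing the equation with $\varphi g$ and integrating by parts,
\begin{align*}
\frac12\frac d{ds}\|g\|_2^2&=-\|\nabla g\|_2^2+\|w\nabla\varphi\|_2^2+\int v\big(2\nabla\chi\cdot\nabla(\varphi g)-\varphi g\,L\chi\big)\,d\g\\
&\le-\frac1t\|\nabla g\|_2^2+\|g\|_2^2+Ct^2e^{-(1-1/t)\psi_0}\|1_Bv\|_2\big(\|g\|_2+\|\nabla g\|_2\big).
\end{align*}
Now apply Gronwall's lemma on $[s',t^2]$, an interval of length $t$. Note that $\psi_0=O(t^2)$ and that $\nabla g=W''$ on $G$.
\end{proof}

\begin{proposition}\label{prop:4}
We have $\|S_{D_4}\|_1\lesssim\|N\|_1$.
\end{proposition}

\begin{proof}
Normalise $\|N\|_1=1$. Let $T\le t\le a$ and
$$\rho:=\min\big\{a/\sqrt{t^2-1},\ 200(\sqrt n+t)\big\},\qquad\text{so that}\qquad1\le\rho\lesssim t^{5/2}.$$
Define
$$\mathcal I(W):=\int_{B_\rho}\Big(\int_JA^*_{\sqrt s}|W_s|^2\,ds\Big)^{\frac12}d\g .$$
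We shall prove that $\mathcal I(\nabla v)\lesssim e^{-t/2}$. In view of \eqref{eq:Dprime}, the proposition follows by summing over $t^2\in\{a^2,a^2-1,a^2-2,\dots\}$. Since $\int A_\ell^*1\,d\g=1$, we have $\mathcal I(W)\le\sup_{B_{\rho+t}\times J}|W|$.

\emph{Step 1} -- We show that $\mathcal I(\nabla v)\le e^{-t/2}+Y_1$, where
\begin{equation}\label{eq:Y1}
Y_1=\g(B_\rho)\exp\big(\tfrac14t^2-\tfrac12\rho t+O(t^{3/2})\big).
\end{equation}
Let $\tau:=\rho\sqrt{t^2-1}\le a$. Write $v_{1/n}=f_1+f_2$, where $f_1$ is the restriction to $B_{\tau\sqrt n}\subseteq B_{t^7}$. By \eqref{eq:decay}, $f_1$ contributes at most $e^{-t/2}$. By Lemma \ref{lem:far},
$$\|f_2\|_1\lesssim e^{-\tau}=e^{-\rho t+O(t^{3/2})}.$$
It remains to bound $\mathcal I(\nabla M_{s-1/n}(\cdot,y))$ uniformly in $y$. We may assume that $y$ is parallel to $e_1$. For $\delta\ge t^2-2$, \eqref{eq:mehler} gives $M_\delta(z,y)\le2\exp(\frac12z_1^2-\frac12(z_1-e^{-\delta}y_1)^2)$, and hence
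$$|\nabla_zM_\delta(z,y)|\lesssim(1+|z|)\,e^{z_1^2/2}.$$
Let $\ell\le t$, $x\in B_\rho$, and $z=x+\ell h$ with $h\in B_1$. Then $z_1^2\le x_1^2+\rho t+\ell z_1h_1$, so by \eqref{eq:omega}
$$A_\ell^*(e^{z_1^2})(x)\le e^{x_1^2+\rho t+t^2/2}\fint_{B_1}\frac{e^{\ell z_1h_1}}{\Lambda(\ell z_1)}\,dh\lesssim t^2e^{x_1^2+\rho t+t^2/2}.$$
For the last inequality, cut $B_1$ into $O(t^2)$ slabs on which $z_1$ varies by at most $1/t$. On each slab, freezing $z_1$ changes the integrand by a factor at most $e^2$, and the frozen integrand has mean $1$ over $B_1$.

Finally, $B_\rho$ contains the cylinder $\{|x_1|<\frac1{2n},\ |x'|<(1-\frac1{2n})\rho\}$. If $\g_{n-1}$ denotes the gaussian measure on $\R^{n-1}$, it follows that
$$\int_{B_\rho}e^{x_1^2/2}\,d\g\le2\rho\,\g_{n-1}(|x'|<\rho)\lesssim\rho n\,\g(B_\rho).$$
Together these estimates prove \eqref{eq:Y1}.

\emph{Step 2} -- If $\rho\ge0.55\,t$, then $Y_1\le\exp(-0.025\,t^2+O(t^{3/2}))$ and we are done. Suppose next that $t=1.6\,\theta\sqrt n$ with $\theta\le1$, and put $\alpha:=\rho/\sqrt n$. Then
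$$\log\g(B_\rho)+\tfrac14t^2-\tfrac12\rho t\le n\theta\big(\tfrac1n\log\g(B_\rho)+0.64-0.8\alpha\big).$$
The bracket is at most $-0.02$. This is clear for $\alpha\ge1$. For $\alpha<1$ we use the Chernoff bound $\frac1n\log\g(B_\rho)\le\log\alpha+\frac12(1-\alpha^2)$ and the inequality $\log\alpha\le1.5\alpha-1.405$; these bound the bracket by $-0.265+0.7\alpha-\frac12\alpha^2\le-0.02$. Thus $Y_1\le\exp(-0.007\,t^2+O(t^{3/2}))$, and again we are done.

\emph{Step 3} -- It remains to treat the case $t\ge1.6\sqrt n$ and $\mu:=\rho/t\le0.55$. For $0\le\alpha<1$, let $\kappa(\alpha)$ be the normalised measure of the cap $\{\theta\in S^{n-1}\colon\theta_1>\alpha\}$. Projecting the cap onto a hyperplane gives $\kappa(\alpha)\gtrsim n^{-1/2}(1-\alpha^2)^{n/2}$.

Let $t-1\le\ell\le t$ and $|y|=\ell$. A point $x\ne0$ lies in $B(y,\ell)$ if and only if the cosine of the angle between $x$ and $y$ exceeds $|x|/2\ell$. The ball $B_{\tau/t}$ has measure $\gtrsim\g(B_\rho)$, and $\ell\le am(x)$ for $x$ in this ball. Integrating \eqref{eq:cone} over $x\in B(y,\ell)\cap B_{\tau/t}$, we get
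$$\big(A_\ell v_{\ell^2}^2(y)\big)^{1/2}\lesssim\big(\g(B_\rho)\,\kappa(\rho/2\ell)\big)^{-1}.$$
Averaging $\int_{B(y,\ell)}v_{\ell^2}^2\,d\g\le A_\ell v_{\ell^2}^2(y)$ over the sphere $|y|=\ell$ now gives
$$\int_{B_{1.9t}}v_{\ell^2}^2\,d\g\lesssim\frac{\g(B_\rho)^{-2}}{\kappa(\rho/2\ell)^2\,\kappa(0.95\,t/\ell)}\le\frac{e^{O(t)}\,\g(B_\rho)^{-2}}{(1-\mu^2/4)^n\,(0.0975)^{n/2}} .$$

We apply Lemma \ref{lem:agmon} with $B=B_{1.9t}$, $G=B_{t+\rho}$, and the radial function $\psi$ which vanishes on $G$, has radial derivative $q$ on $B\setminus G$, and is constant outside $B$. Then
$$2\psi_0=\tfrac12t^2\big(3.61-(1+\mu)^2\big)-n\log\frac{1.9}{1+\mu}+O(t).$$
We have $\mathcal I(W')\le e^{-t/2}$ and, by the Cauchy-Schwarz inequality, $\mathcal I(W'')^2\le\g(B_\rho)\int_J\int_G|W_s''|^2\,d\g\,ds$. Hence $\mathcal I(\nabla v)\le e^{-t/2}+Y_2$, where
\begin{align*}
Y_2^2&=\g(B_\rho)^{-1}\exp\big(\tfrac12t^2((1+\mu)^2-3.61)+nh(\mu)+O(t)\big),\\
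h(\mu)&:=\log\frac{1.9}{1+\mu}-\log\Big(1-\frac{\mu^2}4\Big)-\frac12\log0.0975>0 .
\end{align*}
In the product $Y_1Y_2^2$ the factor $\g(B_\rho)$ cancels. Since $n\le t^2/2.56$,
$$Y_1Y_2^2\le\exp\big(t^2H(\mu)+O(t^{3/2})\big),\qquad H(\mu):=\frac{\mu+\mu^2}2-1.055+\frac{h(\mu)}{2.56}.$$
The function $H$ is convex. From $h(0)<1.81$ and $h(0.55)<1.45$ we get $H\le-0.06$ at both ends of $[0,0.55]$, and hence on the whole interval. So $\min\{Y_1,Y_2\}\le\exp(-0.02\,t^2+O(t^{3/2}))$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of {\rm(i)}]
For $p=1$, add the estimates of Propositions \ref{prop:1}, \ref{prop:2}, \ref{prop:3}, and \ref{prop:4}. For $p>1$, since $|u|\le N$, it suffices to show that $\|S_\infty u\|_p\le C_p\|u\|_p$. We use the Harnack inequality \cite{Wang}
\begin{equation}\label{eq:wang}
(P_sf(z))^r\le P_s(f^r)(x)\exp\Big(\frac{r|z-x|^2}{2(r-1)(e^{2s}-1)}\Big),\qquad f\ge0,\ r>1,
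\end{equation}
which here is H\"older's inequality applied to Mehler's formula.

Let $1<p\le2$. We may assume that $u\ge0$ and $u\ne0$. Put $v^*(x):=\sup_{|z-x|^2<s}v_s(z)$, the supremum being over $z$ and $s$. Stein's maximal theorem \cite[Chapter III]{St} states that $\|\sup_s|P_sf|\|_r\le C_r\|f\|_r$ for $r>1$, with $C_r$ depending only on $r$. Together with \eqref{eq:wang} for an exponent in $(1,p)$, it gives $\|v^*\|_p\le C_p\|u\|_p$. Moreover,
$$(S_\infty u)^2\le(v^*)^{2-p}\int_0^\infty A^*_{\sqrt s}\big(v_s^{p-2}|\nabla v_s|^2\big)\,ds .$$
The $s$-integral has $L^1(\g)$-norm at most $\|u\|_p^p/(p(p-1))$, because $\frac d{ds}\|v_s\|_p^p=-p(p-1)\int v_s^{p-2}|\nabla v_s|^2\,d\g$. H\"older's inequality finishes this case.

Let $p\ge2$. For $|z-x|^2\le s$, the identity $\nabla v_s=e^{-s/2}P_{s/2}\nabla v_{s/2}$ and \eqref{eq:wang} give $|\nabla v_s(z)|^2\le e^{1-s}P_{s/2}|\nabla v_{s/2}|^2(x)$. As $A^*_{\sqrt s}1\le e^{s/2}$ by \eqref{eq:omega}, we obtain
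$$(S_\infty u)^2\lesssim\int_0^\infty P_s|\nabla v_s|^2\,ds .$$
We conclude as in \cite{Mey}. If $X$ is the stationary diffusion generated by $-L$, then $(v_{\ell-r}(X_r))_{0\le r\le\ell}$ is a martingale with terminal value $u(X_\ell)$. By reversibility, the conditional expectation of its quadratic variation given $X_\ell=x$ is $2\int_0^\ell P_s|\nabla v_s|^2(x)\,ds$. Apply the inequalities of Jensen and Burkholder, and let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By Propositions \ref{prop:1} and \ref{prop:2}, only $S_{D'}$ remains to be estimated. If $a\le\sqrt n$, we obtain a constant depending only on $p$ and an upper bound for $a$. If $a>\sqrt n$, we obtain one depending only on $p$ and $n$; in this case $n\le\min\{a,n\}^2$.

\emph{The case $a\le\sqrt n$} -- Here constants may depend on an upper bound for $a$. At the scales in question, $U_t$, $A_t$, and $A_t^*$ are then comparable. We first claim that if $|x-x'|\le t/4$ and $t\le am(x')$, then
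\begin{equation}\label{eq:bern}
U_t|\nabla v_{t^2}|^2(x)\lesssim nt^{-2}N(x')^2 .
\end{equation}
We use Bernstein's method on the cylinder $B(x,t/4)\times[t^2/4,t^2]$. For $h\in B_1$, the function $w(z,s):=v_s(z+\sqrt sh)$ solves $\partial_sw=\Delta w+b\cdot\nabla w$, where $b=h/(2\sqrt s)-z-\sqrt sh$. We have $|b|\lesssim1/t$ and, by \eqref{eq:cone}, $\fint_{B_1}w^2\,dh\lesssim N(x')^2$ on the cylinder. Also
\begin{align*}
(\partial_s-\Delta)w^2&\le-|\nabla w|^2+|b|^2w^2,\\
(\partial_s-\Delta)|\nabla w|^2&\le-2|\nabla^2w|^2+2|b||\nabla w||\nabla^2w| .
\end{align*}
With $\zeta:=(1-16|z-x|^2/t^2)(s/t^2-\frac14)$, the second inequality implies that $(\partial_s-\Delta)(\zeta^2|\nabla w|^2)\le Knt^{-2}|\nabla w|^2$ for some $K\lesssim1$. Hence
$$Z:=\fint_{B_1}\big(\zeta^2|\nabla w|^2+Knt^{-2}w^2\big)\,dh$$
satisfies $(\partial_s-\Delta)Z\lesssim nt^{-4}N(x')^2$, and $Z\lesssim nt^{-2}N(x')^2$ on the parabolic boundary. The maximum principle gives \eqref{eq:bern}.

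Now split $D'$ into the layers
$$E_j:=D'\cap\big\{e^{-(j+1)/n}\le t/(am(x))\le e^{-j/n}\big\},\qquad0\le j\le n\log(\sqrt n/c).$$
Put $k_j:=\min\{j,c^2\sqrt n/8\}$ and $x':=e^{k_j/n}x$. On $E_j$ we have $t\le am(x')$ and, by \eqref{eq:Dprime}, $|x'-x|\le t_0/4\le t/4$. So \eqref{eq:bern} gives $S_{E_j}(x)\lesssim N(x')$. The map $x\mapsto x'$ has Jacobian $e^{k_j}$, and $|x'|^2-|x|^2\lesssim t_0^2\sqrt n\lesssim1$ on $E_j$. Therefore $\|S_{E_j}\|_p^p\lesssim e^{-k_j}\|N\|_p^p$. Finally, $\sum_je^{-k_j}\lesssim1$.

\emph{The case $a>\sqrt n$} -- Here constants may depend on $n$, and we show that $S_{D'}\lesssim N$ pointwise. We have $t_0=c$. For any fixed $T_n$, the part $t\le T_n$ of $D'$ is covered by boundedly many applications of Lemma \ref{lem:local} with $x'=x$. Take $T_n$ large. It then suffices to consider the windows $J=[t^2-1,t^2]$ with $a^2m(x)^2-t^2\in\{0,1,2,\dots\}$, $t\ge T_n$, and $|x|\le400t$.

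Cover $B(x,t)$ by $O(t^n)$ balls $G=B(y,3)$ with $|y-x|\le t-1$. For each of them, apply Lemma \ref{lem:agmon} with $B=B(y,t/2)$ and
$$\psi(z):=\frac12\int_3^t1_{\{\ell<|z-y|\}}\big(\big||y|-\ell\big|-\sqrt n\big)_+\,d\ell .$$
Then $|\nabla\psi|\le\frac12(|z|-\sqrt n)_+\le q$, and we may take $\psi_0=t^2/100$. By \eqref{eq:cone}, $\int_Bv_s^2\,d\g\le V_t(y)N(x)^2$ for $t^2-t\le s\le t^2$. For $z\in G$ and $s\in J$ we have $V_{\sqrt s}(z)\ge\g(G)$ and $V_{\sqrt s}(z)\ge e^{-O(t)}V_t(y)$. Using the first bound for $W'$ and the second for $W''$, we get
$$\int_JA^*_{\sqrt s}|\nabla v_s|^2(x)\,ds\lesssim t^n\big(e^{-t}+e^{-t^2/50+O(t)}\big)N(x)^2 .$$
This is summable over the windows.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Fix $p<1$, let $n$ be large, and put $a:=n^{1/4}$ and $b:=\frac1{32}$. With $\Sigma(s):=1+be^{2(a^2-s)}$, the functions
$$v_s(z):=\Sigma(s)^{-n/2}\exp\big(\tfrac12(1-1/\Sigma(s))|z|^2\big)$$
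satisfy $v_s=P_su$, where $u:=v_0\in L^1(\g)$. Choose $0\le u_k\in C_{\rm c}(\R^n)$ with $u_k\uparrow u$. Then $T_a^*u_k\le T_a^*u$ and $\nabla P_su_k\to\nabla P_su$ pointwise. By Fatou's lemma, \eqref{eq:main} therefore extends to $u$ with the same constant.

For $t<am(x)$ we have $(|x|+2t)^2\le|x|^2+8a^2$. Since $1-1/\Sigma\le\min\{1,\log\Sigma\}$ and $\Sigma$ decreases,
$$T_a^*u(x)\le e^{|x|^2/2}\,\Sigma(a^2m(x)^2)^{-(n-8a^2)/2}.$$
By convexity of $\log\Sigma$, we have $\Sigma(a^2m^2)\ge(1+b)e^{ba^2(1-m^2)}$. Hence
$$T_a^*u(x)\le(1+b)^{-n/2}e^{a^2/8}\,f(x),\qquad f(x):=\exp\big(\tfrac12|x|^2-\tfrac14bn^{3/2}(1-m(x)^2)\big).$$
For $1\le|x|\le2$ we have $1-|x|^{-2}\ge\log|x|$, so that $f(x)^p\lesssim|x|^{-n}$. Thus $\int_{B_2}f^p\,d\g\lesssim n\g(B_1)$. Because $p<1$, we also have
$$\int_{|x|\ge2}f^p\,d\g\le(1-p)^{-n/2}e^{-3pbn^{3/2}/16}\le\g(B_1)$$
for large $n$. Consequently
$$\|T_a^*u\|_p\le(Cn\g(B_1))^{1/p}(1+b)^{-n/2}e^{a^2/8}.$$

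Now let $|x|\le1$, $a^2-1/n\le t^2\le a^2$, and $z\in B(x,t)$. Then $|\nabla v_{t^2}(z)|\gtrsim|z|(1+b)^{-n/2}$. Since $t|z|\le2\sqrt n$ and $t^2\le n/4$,
$$\omega_t(z)^{-2}\le\Lambda(2t|z|)\fint_{B_1}e^{-t^2|h|^2}\,dh\lesssim e^{-t^2}.$$
It follows from \eqref{eq:omega} that $S_au\gtrsim n^{-1/2}(1+b)^{-n/2}e^{a^2/4}$ on $B_1$. Therefore $\|S_au\|_p\ge e^{\sqrt n/9}\|T_a^*u\|_p$ for large $n$.
\end{proof}

\begin{remark}
The example in (iii) lives at the top of the cones, where $T_a^*$ has no later times to look at. It says nothing about the case $a=\infty$. For $p<1$ and $a=\infty$, we have proved \eqref{eq:main} in each dimension, but we do not know whether the constant is dimension-free.
\end{remark}

\end{document}
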